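\documentclass[12pt]{article}
\usepackage{a4wide,amsmath}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\title{The Pfaffian and Grassmannian Mirror Families\\
and their Picard--Fuchs Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
R\o dland's orbifold families, one made from the $7\times7$ pfaffians and one
from $G(2,7)$, share a Picard--Fuchs operator with two points of maximally
unipotent monodromy. We prove this by hand. Each family is birational to a
pencil of quintics given by a $5\times5$ matrix of zeros and ones. The two
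matrices are transposes, so the families are birational to each other. The
operator comes from Gauss's summation formula and the identity
$\xi\binom n\xi=n\binom{n-1}{\xi-1}$.
\end{abstract}

\section{The Two Families}

Indices are taken in $\Z_7=\{1,\dots,7\}$. For $y\in\C$, consider the 6-plane
of skew-symmetric $7\times7$ matrices $N$ with
\begin{equation}\label{N}
N_{j-1,j+1}=x_j,\qquad N_{j-2,j+2}=yx_j,\qquad N_{j-3,j+3}=0.
\end{equation}
Its annihilator in Pl\"ucker space is the 13-plane
\begin{equation}\label{Y}
p_{j-1,j+1}+y\,p_{j-2,j+2}=0,\qquad j\in\Z_7.
\end{equation}
The torus $T=(\C^*)^7/\C^*$ acts on both copies of $\P^{20}$, multiplying the
$(i,j)$ entry by $t_it_j$. The subgroup $H$ of order 7 generated by
$t_j=e^{2\pi ij/7}$ preserves both planes.

\begin{defin}
Let $X_y$ be the locus of rank at most 4 in (\ref{N}), and $Y_y$ the section
(\ref{Y}) of $G(2,7)$. For general $\phi=y^7$, let $M_\phi$ and $W_\phi$ be
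smooth projective models of $X_y/H$ and $Y_y/H$.
\end{defin}

These are the families of R\o dland \cite{Rod}, whose index $3j$ is our $j$.
Write $P_i$ for the pfaffian of $N$ without row and column $i$, and $\Pi$ for
the pfaffian on rows and columns $2,4,6,7$. Write $\vol$ for the invariant
section of $\omega_{G(2,7)}(7)$. The families carry the
3-forms\footnote{In \cite{Rod}, any three pfaffians may be used. The choice only
affects the sign: at $N=e_4\wedge e_5+e_6\wedge e_7$, the third exterior power
of $(dP_i)$ is $N\wedge N$ times a 3-form, and by $GL_7$-equivariance this holds
at every matrix of rank 4.}
\begin{equation}
\Omega_X=\Res\frac{\Pi\,dx_1\wedge\dots\wedge dx_7}{P_1P_3P_5},\qquad
\Omega_Y=\Res\frac{\vol}{\prod_j(p_{j-1,j+1}+y\,p_{j-2,j+2})}.
\end{equation}
A scaling-invariant top form on a cone is identified with a form on its
projectivization. Formulas for top forms are meant up to non-zero constant
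factors independent of $y$. The periods of a holomorphic 3-form do not depend on
the smooth model, as one sees on a common resolution. In particular, our results
apply to the minimal resolutions used in \cite{Rod}.

Put $D=\phi\frac d{d\phi}$ and $\Delta=1-57\phi-289\phi^2+\phi^3$. The main
result of \cite{Rod} is that both families have the Picard--Fuchs operator
\begin{equation}\label{L}
\begin{aligned}
L={}&\Delta\,(\phi-3)^2D^4+4\phi(\phi-3)(85+867\phi-149\phi^2+\phi^3)D^3\\
&+2\phi(-408-7597\phi+2353\phi^2-239\phi^3+3\phi^4)D^2\\
&+2\phi(-153-4773\phi+675\phi^2-87\phi^3+2\phi^4)D\\
&+\phi(-45-2166\phi+12\phi^2-26\phi^3+\phi^4),
\end{aligned}
\end{equation}
and that the monodromy is maximally unipotent at both $\phi=0$ and
$\phi=\infty$. We prove this as Theorem~\ref{main}, without using any result of
\cite{Rod}. Each statement below follows its proof.

\section{The Torus Action}

In the pfaffian case, let $V\subset\P^{13}$ be the set of rank 4 matrices with
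all $N_{j,j+1}=0$, and with $\Pi$ and the other 14 entries above the diagonal
non-zero. In the grassmannian case, let $V\subset G(2,7)$ be the set where no
$p_{ij}$ vanishes. The next two sections give coordinates on $V$ and $V/T$,
which show that $V$ is smooth and irreducible of dimension 10, that $T$ acts
freely, and that the function $\phi$ below is not constant. In the two cases,
put
\begin{align*}
r_j&=\frac{N_{j-2,j+2}}{N_{j-1,j+1}},&
\Theta&=\Res\frac{\Pi\,\bigwedge dN_{ij}}{P_1P_3P_5\prod_jN_{j-2,j+2}};\\
r_j&=-\frac{p_{j-1,j+1}}{p_{j-2,j+2}},&
\Theta&=\frac{\vol}{\prod_jp_{j-1,j+1}}.
\end{align*}
The part of $X_y$ or $Y_y$ in $V$ is $V_y=\{r_1=\dots=r_7=y\}$, and its 3-form
is $\Theta/\bigwedge_jd\log r_j$.

The torus multiplies $r_j$ by $\chi_j=t_{j-2}t_{j+2}/(t_{j-1}t_{j+1})$ or its
inverse. If all $\chi_j=1$, the ratio $t_{j+1}/t_j$ has period 3 in $j$, so it
is constant and $t\in H$. Hence $(\chi_j)$ is an isogeny from $T$ onto
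$\{\prod\chi_j=1\}$ with kernel $H$. The function $\phi=\prod r_j$ is invariant,
and each $T$-orbit with $\phi=y^7$ meets $V_y$ in exactly one $H$-orbit.

The form $\Theta$ is also invariant. Contracting it with a basis of the Lie
algebra of $T$ gives a 4-form $\theta$ on $V/T$. The same contraction of
$d\log r_1\wedge\dots\wedge d\log r_6$ is a non-zero constant, so
$\Theta=\theta\wedge d\log r_1\wedge\dots\wedge d\log r_6$. This gives:

\begin{prop}\label{torus}
In both cases, $V_y/H$ is the level set $\phi=y^7$ in $V/T$, and its 3-form is
$\theta/d\log\phi$.
\end{prop}

\section{The Pfaffian Quotient}

For $a\in\P^4$, write $\omega(a)=\bigwedge_{i=1}^4d\log(a_i/a_5)$.

Where $\Pi\ne0$, the rank 4 locus is given by $P_1=P_3=P_5=0$. These equations
express $\Pi N_{35}$, $\Pi N_{15}$ and $\Pi N_{13}$ in the other eleven entries,
which are therefore homogeneous coordinates on $V$. A unique element of $T$ makes
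$N_{24},N_{26},N_{46},N_{47},N_{14},N_{25},N_{36}$ equal. So $V/T$ has the
coordinates
\[
I_1=\frac{N_{27}N_{46}}{N_{26}N_{47}},\quad
I_2=\frac{N_{37}N_{46}}{N_{36}N_{47}},\quad
I_3=\frac{N_{57}N_{24}}{N_{25}N_{47}},\quad
I_4=\frac{N_{16}N_{24}}{N_{14}N_{26}}.
\]
Taking the residue, $\phi\Theta$ is the wedge of the eleven $dN_{ij}$ divided by
$\Pi^2\prod_jN_{j-1,j+1}$. Thus
\begin{equation}\label{theta}
\phi\theta=\frac{N_{14}N_{25}N_{26}N_{36}N_{37}N_{47}}{\Pi^2N_{13}N_{35}}
\bigwedge_{k=1}^4d\log I_k.
\end{equation}

Now put $s_i=a_1+\dots+a_i$ and take
\[
N=\begin{bmatrix}
0&0&s_2-s_1&s_5-s_1&s_3-s_5&s_4-s_5&0\\
0&0&0&s_5-s_1&s_1-s_5&-s_5&s_1\\
s_1-s_2&0&0&0&s_3-s_2&s_4&-s_2\\
s_1-s_5&s_1-s_5&0&0&0&s_4&-s_4\\
s_5-s_3&s_5-s_1&s_2-s_3&0&0&0&s_4-s_3\\
s_5-s_4&s_5&-s_4&-s_4&0&0&0\\
0&-s_1&s_2&s_4&s_3-s_4&0&0
\end{bmatrix}.
\]
For $i=1,3,5$, row $i$ minus the next two rows is a multiple of
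$(1,0,1,0,1,0,1)$. The rank is therefore at most 5, and being even, at most 4.
We read off
\[
\Pi=s_4(s_1-s_5),\qquad
(I_1,I_2,I_3,I_4)=\Bigl(\frac{s_1}{s_5},\frac{s_2}{s_4},
\frac{a_4}{s_4},\frac{a_5}{s_5}\Bigr).
\]
The $I_k$ determine $a\in\P^4$, so $a$ is a birational coordinate on $V/T$. In
the chart $s_5=1$, the two factors of (\ref{theta}) are $s_2/(a_2a_3)$ and
$ds_1\wedge\dots\wedge ds_4/(a_1s_2a_4a_5)$. Their product is $\omega(a)$.
Multiplying the $r_j$ gives
$\phi=s_2s_4s_5(s_5-s_1)(s_5-s_3)/(a_1\cdots a_5)$. In matrix notation:

\begin{prop}\label{pf}
The pfaffian quotient $V/T$ is birational to $\P^4$, with
\[
\phi=\prod_{i=1}^5\frac{(Aa)_i}{a_i},\qquad \phi\theta=\omega(a),\qquad
A=\begin{bmatrix}1&1&0&0&0\\1&1&1&1&0\\1&1&1&1&1\\0&1&1&1&1\\0&0&0&1&1\end{bmatrix}.
\]
\end{prop}

\section{The Grassmannian Quotient}

Fix $k=2$ or $k=4$, and put $q_{l,l'}=p_{kl,kl'}$. Represent a point of $V$ by
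the $2\times7$ matrix whose column number $kl$ is $t_l\cdot(1,z_l)$ for $l\le6$
and $(0,1)$ for $l=7$, with $t_1=1$ and $z_1=0$. The five gaps $z_{l+1}-z_l$ are
homogeneous coordinates on $V/T$. We have
\[
\vol=\bigwedge_{l=2}^6t_l\,dt_l\wedge dz_l,\qquad
\prod_{l\in\Z_7}q_{l,l+1}=-\prod_{l=1}^6t_l^2\prod_{l=1}^5(z_{l+1}-z_l),
\]
so $\vol/\prod q_{l,l+1}$ descends to the form $\omega$ of the gaps.

For $k=2$, call the gaps $c_1,\dots,c_5$. Then $\Theta=\vol/\prod q_{l,l+1}$ and
$1/\phi=-\prod q_{l,l+2}/q_{l,l+1}$. Hence
\begin{equation}\label{f}
\theta=\omega(c),\qquad
\frac1\phi=f(c):=\frac{(c_1+c_2)(c_2+c_3)(c_3+c_4)(c_4+c_5)(c_1+\dots+c_5)}
{c_1c_2c_3c_4c_5}.
\end{equation}

For $k=4$, call the gaps $b_1,\dots,b_5$. Then $\phi\Theta=\vol/\prod q_{l,l+1}$
and $\phi=\prod q_{l,l+3}/q_{l,l+1}$. The five factors $z_4-z_1$, $z_5-z_1$,
$z_5-z_2$, $z_6-z_2$, $z_6-z_3$ of the numerator are the entries of $A^{\rm T}b$.
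Hence
\begin{equation}\label{b}
\phi=\prod_{i=1}^5\frac{(A^{\rm T}b)_i}{b_i},\qquad\phi\theta=\omega(b).
\end{equation}

To compare this with Proposition~\ref{pf}, relate $a$ and $b$ by
\begin{equation}\label{eig}
Aa=\Lambda a,\qquad A^{\rm T}b=\Lambda b,\qquad
\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_5).
\end{equation}
For positive $a$, the first equation determines $\Lambda$. The matrix
$\Lambda^{-1}A$ is non-negative and irreducible, so by the Perron--Frobenius
theorem the second equation has a positive solution $b$, unique up to scale.
The same holds with $a$ and $b$ exchanged. Thus (\ref{eig}) is a birational map
$a\mapsto b$, and $\phi=\det\Lambda$ on both sides.

Put $C_{ij}=b_i(A-\Lambda)_{ij}a_j$. Differentiating (\ref{eig}) gives
\[
\sum_jC_{ij}\,d\log a_j=a_ib_i\,d\lambda_i=\sum_jC_{ji}\,d\log b_j.
\]
Set $a_5=b_5=1$ and take the wedge over $i=1,\dots,4$. The same principal minor
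of $C$ appears on both sides. It is non-zero because the adjugate of $A-\Lambda$
is a non-zero multiple of $ab^{\rm T}$. So $\omega(a)=\omega(b)$.

\begin{prop}\label{bir}
The two quotients $V/T$ are birational by a map which preserves $\phi$ and
$\theta$. Both are described by (\ref{f}).
\end{prop}

\section{The Canonical Form}

Resolve the base locus of the pencil $\phi=1/f$ on $\P^4$. Let $Z_\phi$ be the
general fibre, and $\Omega=\omega(c)/d\log\phi$.

Suppose $\omega(c)$ has a pole along a prime divisor $E$. Choose monomial
coordinates $w_1,\dots,w_4$ on the torus such that $w_2,w_3,w_4$ have order 0
along $E$. The residue is
$\ord_E(w_1)\,d\log w_2\wedge d\log w_3\wedge d\log w_4$. As this is non-zero,
$\ord_Ew_1\ne0$ and $w_2,w_3,w_4$ are algebraically independent on $E$. The order
of a Laurent polynomial along $E$ is then the least order of its monomials.
Since $f$ contains every $c_i/c_j$, it has a pole along $E$. So all poles of
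$\omega(c)$ lie over $\phi=0$, and $\Omega$ is holomorphic on $Z_\phi$.

Next, $X_0$ and $Y_0$ have dimension at most 3. For $y=0$, each $P_i$ is a
product of three variables, and each variable occurs in three of the seven
$P_i$. So at least three variables vanish at any point of $X_0$. On $Y_0$,
columns which are neighbours in the order $k=2$ are dependent. Some number
$l\ge1$ of columns must then vanish, and the rest form at most $l$ runs of
parallel vectors. This leaves at most $(7-l)+l$ parameters, or 3 modulo $GL_2$.

For general $y$, the schemes $X_y$ and $Y_y$ thus have the expected dimension 3.
Hence $\SO_{X_y}$ has the Buchsbaum--Eisenbud resolution \cite{BE}
\[
0\to\SO_{\P^6}(-7)\to7\SO_{\P^6}(-4)\to7\SO_{\P^6}(-3)\to\SO_{\P^6},
\]
and $\SO_{Y_y}$ has the Koszul resolution on $G(2,7)$. It follows that each
scheme has trivial dualizing sheaf and $H^0(\SO)=\C$.

Let $\tilde X$ resolve a component of $X_y$ which meets $V$. The trace map
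embeds the direct image of $\omega_{\tilde X}$ in the dualizing sheaf
$\SO_{X_y}$, with support on that component. The pull-back of $\Omega$ is a
non-zero section, so its image is a non-zero constant. The component is
therefore all of $X_y$, and $h^{3,0}(\tilde X)=1$. The same argument applies to
$Y_y$. With Propositions \ref{torus} and \ref{bir}, we obtain:

\begin{prop}\label{can}
For general $\phi$, the threefolds $M_\phi$, $W_\phi$ and $Z_\phi$ are
irreducible and birational, and $\Omega_X$ and $\Omega_Y$ correspond to $\Omega$.
This form spans $H^{3,0}$.
\end{prop}

\section{The Period Near $\phi=0$}

On the solid torus $|c_1|\le3$, $|c_i|=3^i$ for $i\ge2$, the function $1/f$ is
$c_1$ times a unit. For small $\phi$, the equation $1/f=\phi$ therefore has one
root $c_1$ in each disc, and these roots form a 3-cycle $\gamma_0$ in $Z_\phi$.
Integrate $\omega(c)/(1-\phi f)$ over the boundary of the solid torus. Taking
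the residue in $c_1$, we find that $\int_{\gamma_0}\Omega$ is a non-zero constant
times
\[
f_0=\sum_{n\ge0}\alpha_n\phi^n,
\]
where $\alpha_n$ is the constant term of $f^n$. Choosing the term with
$c_{i+1}^{k_i}$ from $(c_i+c_{i+1})^n$ gives
\begin{equation}\label{alpha}
\alpha_n=n!\sum_{0\le k_1\le\dots\le k_4\le n}
\frac{\binom n{k_1}\binom n{k_2}\binom n{k_3}\binom n{k_4}}
{k_1!\,(k_2-k_1)!\,(k_3-k_2)!\,(k_4-k_3)!\,(n-k_4)!}.
\end{equation}

We reduce this to a single sum. Put $\eta=n-\xi$, and let
$\binom n\xi=n!/(\Gamma(\xi+1)\Gamma(\eta+1))$, an entire function of $\xi$. For
a polynomial $g(\xi,\eta)$, define
\[
\br g_n=(-1)^n\sum_{k\in\Z}\frac d{d\xi}
\Bigl(g(\xi,n-\xi)\tbinom n\xi^7\Bigr)\Big|_{\xi=k}.
\]
Only $0\le k\le n$ contribute. Let $E_k=\prod_{i=0}^{k-1}(\xi-i)(\eta-i)$, and
$G_k=(n-k)!\,E_k$ for $k\le n$. For $0\le j\le n$, Gauss's formula reads
${}_2F_1(j-\xi,j-\eta;j+1;1)=\frac{j!\,(n-j)!}{n!}\binom n\xi$, the series
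converging locally uniformly in $\xi$. Multiplying by $n!\,E_j/j!$ gives
\[
\binom n\xi G_j=n!\sum_{k\ge j}\frac{E_k}{k!\,(k-j)!}
\equiv\sum_{k=j}^n\binom nk\frac{G_k}{(k-j)!}\pmod{E_{n+1}}
\]
in the ring of entire functions. Apply this five times to $G_0=n!$ and compare
with (\ref{alpha}):
\[
n!^2\tbinom n\xi^5\equiv\alpha_nG_n+
(\text{a linear combination of }G_0,\dots,G_{n-1})\pmod{E_{n+1}}.
\]
Now multiply by $-\xi/E_{n+1}$ and sum all residues. The term $G_n$ becomes
$1/(\xi-n)$. The lower $G_k$ become rational functions which are $O(\xi^{-3})$ at
infinity, and contribute nothing. On the left, the reflection formula gives
$-n!^2/E_{n+1}=(-1)^n\binom n\xi^2\pi^2/\sin^2\pi\xi$, so the residues sum to
$\br\xi_n$.

\begin{prop}\label{period}
The series $f_0=\sum_n\br\xi_n\phi^n$ is a period of $\Omega$.
\end{prop}

\section{The Picard--Fuchs Operator}

The bracket changes sign when $\xi$ and $\eta$ are exchanged. Together with
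$\xi\binom n\xi=n\binom{n-1}{\xi-1}$, this gives
\begin{equation}\label{shift}
\br{\xi^7\eta^j}_n=-n^7\br{\eta^j}_{n-1}=n^7\br{\xi^j}_{n-1},\qquad n\ge1.
\end{equation}
Put $e=\xi\eta$ and $h_i=(\xi^{i+1}-\eta^{i+1})/(\xi-\eta)$, so that $h_{-1}=0$,
$h_0=1$ and $h_{i+1}=nh_i-eh_{i-1}$. By antisymmetry, (\ref{shift}) says
$\br{\xi e^jh_{6-j}}_n=n^7\br{\xi h_{j-1}}_{n-1}$. Write
$m_j=\br{\xi e^j}_n$, $k=n-1$ and $m_j'=\br{\xi e^j}_k$. The cases $j=0,\dots,5$
are
\begin{align}
n^6m_0-5n^4m_1+6n^2m_2-m_3&=0,\tag{$R_0$}\\
n^5m_1-4n^3m_2+3nm_3&=n^7m_0',\tag{$R_1$}\\
n^4m_2-3n^2m_3+m_4&=n^7km_0',\tag{$R_2$}\\
n^3m_3-2nm_4&=n^7(k^2m_0'-m_1'),\tag{$R_3$}\\
n^2m_4-m_5&=n^7(k^3m_0'-2km_1'),\tag{$R_4$}\\
nm_5&=n^7(k^4m_0'-3k^2m_1'+m_2').\tag{$R_5$}
\end{align}
The combinations $3nR_0+R_1$, \ $n^3R_0+2n^2R_1+2nR_2+R_3$ and
$R_5+nR_4-n^3R_2-n^4R_1$ eliminate $m_3$, $m_4$ and $m_5$:
\begin{align*}
14m_2&=14n^2m_1-n^4(3m_0-m_0'),\\
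3m_1-m_1'&=n^2m_0-(5k^2+6k+2)m_0',\\
3m_2-m_2'&=n^2m_1-(5k^2+2k)m_1'-(2k+1)(3k^2+3k+1)m_0'.
\end{align*}
These also hold for $n=0$ with $m_j'=0$, since then $m_1=m_2=0$. Let $F_j$ be
the generating function of $m_j$, so $F_0=f_0$. Put
\[
u=3-\phi,\qquad S=D^2-\phi(5D^2+6D+2),\qquad U=(2D+1)(3D^2+3D+1).
\]
The three relations become
\begin{gather*}
14F_2=14D^2F_1-D^4uf_0,\qquad uF_1=Sf_0,\\
uF_2=\bigl(D^2-\phi(5D^2+2D)\bigr)F_1-\phi Uf_0.
\end{gather*}
Substituting the first two into the third shows that $f_0$ is annihilated by
\begin{equation}\label{short}
28\bigl((1+2\phi)D^2+\phi D\bigr)u^{-1}S-uD^4u+14\phi U.
\end{equation}
Multiplied on the left by $u^3$, this operator is $L$; the product is written
out in the appendix. Thus $Lf_0=0$.

To pass to the other periods, we use Deligne's semisimplicity theorem
\cite[1.12--1.13]{Del}: a polarizable variation of Hodge structure on a smooth
quasi-projective variety is a direct sum of complex subvariations whose local
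systems are irreducible. Apply it to $H^3(Z_\phi,\C)$. Since $h^{3,0}=1$, the
form $\Omega$ lies in a single summand $\CS$. The section $L\Omega$ of
$\CS\otimes\SO$ vanishes on $\gamma_0$, and hence on all its monodromy
translates. As $f_0\ne0$ and $\CS$ is irreducible, these translates span the dual
of $\CS$.

\begin{prop}\label{all}
Every period of $\Omega$ is a solution of $L$.
\end{prop}

\section{The Monodromy and the Yukawa Coupling}

At $\phi=0$, the operator $L$ reduces to $9D^4$. Its solutions are therefore
polynomials of degree at most 3 in $\log\phi$ with holomorphic coefficients. We
show that some period has degree exactly 3.

For small $\phi>0$, let $v(\phi)$ be the integral of $\omega(c)$ over the region
$f\le1/\phi$ in the positive real part of $\P^4$. There we have
\[
\max c_i/c_j\le f(c)\le80\,(\max c_i/c_j)^5.
\]
So the region is compact, and in logarithmic coordinates it contains a cube whose
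side grows like $|\log\phi|$. Hence $v(\phi)\ge\epsilon|\log\phi|^4$ for some
$\epsilon>0$. The boundary of the region is a 3-cycle in $Z_\phi$ with period
$\pm Dv$. If this period had degree at most 2, then $v$ would be
$O(|\log\phi|^3)$. So it has degree 3, and its continuations around $\phi=0$
span a space of dimension 4 with a single unipotent Jordan block. The periods
are thus exactly the solutions of $L$, and $\CS$ has rank 4.

Near $\phi=\infty$, use $\tilde\phi=1/\phi$ and $\tilde\Omega=\phi\Omega$. This
replaces $D$ by $-\tilde D-1$, where $\tilde D=\tilde\phi\,d/d\tilde\phi$. If
$L=\sum_{i=0}^5\phi^iQ_i(D)$, the new operator is
\begin{equation}\label{Linf}
\tilde L=\sum_{i=0}^5\tilde\phi^{\,i}Q_{5-i}(-\tilde D-1).
\end{equation}
From (\ref{L}), $Q_5=(D+1)^4$. So $\tilde L$ reduces to $\tilde D^4$ at
$\tilde\phi=0$, and the monodromy is maximally unipotent there too.

The Yukawa coupling $K=\int\Omega\wedge\nabla_D^3\Omega$ is unchanged by passing
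to a common resolution, so it is the same for $M_\phi$ and $W_\phi$. Let $A_i$ be
the coefficient of $D^i$ in $L$. Griffiths transversality gives
$DK=-(A_3/2A_4)K$, as in \cite{Mor}. Since $A_3/2A_4=D\log(\Delta/u)$, the
coupling is a constant times $u/\Delta$.

This constant is not zero. By Schmid \cite{Sch}, the cube of the logarithm of the
unipotent part of a local monodromy on $H^3$ has rank at most $h^{3,0}=1$. At
$\phi=0$, it is non-zero on both $\CS$ and $\bar\CS$, so these irreducible local
systems coincide. At a general point, $\bar\Omega$ is then a combination of
$\Omega,\dots,\nabla_D^3\Omega$. As $\int\Omega\wedge\bar\Omega\ne0$,
transversality forces $K\ne0$.

Following \cite{Rod}, call the constant $2m$. Let $f_1=f_0\log\phi+O(\phi)$ be
the logarithmic solution, and put $t=f_1/f_0$, $q=e^t$ and
$\kappa=K/(f_0^2(Dt)^3)$. Define $\tilde q$ and $\tilde\kappa$ in the same way
from $\tilde L$ and $\tilde K=-\phi^2K$. The first terms are computed in the
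appendix. We have proved:

\begin{theorem}\label{main}
The families $M_\phi$ and $W_\phi$ are birational by a map which identifies their
3-forms up to a constant. Both have the Picard--Fuchs operator (\ref{L}), which
becomes (\ref{Linf}) at infinity. The monodromy of the periods is maximally
unipotent at $\phi=0$ and at $\phi=\infty$. The common Yukawa coupling is
$2m(3-\phi)/\Delta$ with $m\ne0$, and its expansions at the two points are
\begin{align*}
\kappa&=m\Bigl(6+28\frac q{1-q}+175\frac{2^3q^2}{1-q^2}
+1820\frac{3^3q^3}{1-q^3}+\cdots\Bigr),\\
\tilde\kappa&=m\Bigl(2+84\frac{\tilde q}{1-\tilde q}
+1729\frac{2^3\tilde q^2}{1-\tilde q^2}
+83412\frac{3^3\tilde q^3}{1-\tilde q^3}+\cdots\Bigr).
\end{align*}
\end{theorem}

For $m=7$, the first expansion gives degree 42 and the numbers
$196,1225,12740$. The second gives degree 14 and the numbers $588,12103,583884$.

\section{Comments on the Results}

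Theorem~\ref{main} contains Propositions 6, 7 and 9 of \cite{Rod}. The equality
of the two Yukawa couplings is conjectured there, and I do not know an earlier
proof that the families are birational. As in \cite{Rod}, reading the expansions
as curve counts is a separate matter of mirror symmetry; for the pfaffian, this
was proved by Tj\o tta \cite{Tjo}. R\o dland's construction of a Calabi--Yau
resolution and his computation of its Hodge numbers are neither used nor reproved
here.

In \cite{Rod}, the two periods are written as a sixfold and a fourfold sum. The
operator is found by fitting undetermined coefficients, and the two sums are
identified from their expansions. Such identities can be certified by machine,
for instance with the algorithms of \cite{BLS}. Tj\o tta reaches the operator on
the A-side by localization and computer algebra, and quotes the B-side from
\cite{Rod}. Here the comparison of the sums is replaced by transposing $A$, and
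the search for the operator by the identity (\ref{shift}).

Several ideas are borrowed. The grassmannian $V/T$ is the moduli space of seven
points on a line, and $\phi$ and $\theta$ are a cellular function and form in the
sense of Brown \cite{Bro}. McCarthy, Osburn and Straub \cite{MOS} observed that
the leading coefficients of these seven-point cellular integrals satisfy
equations of Calabi--Yau type, including the present one. Exchanging the left and
right kernels of a matrix is classical, and Li \cite{Li} used it to show that
toric multiple mirrors are birational. The positive real cycle is familiar from
work on the Gamma conjecture, such as \cite{AGIS}.

The passage from (\ref{alpha}) to a single sum is a form of Bailey's lemma.
Stanton used that lemma for the corresponding identity in the paper of Bertram,
Ciocan-Fontanine and Kim \cite{BCK}. By the Hori--Vafa formula proved there,
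$\br\xi_n/n!^7$ is the $n$th coefficient in the scalar part of the $J$-function
of $G(2,7)$, and this formula suggested the bracket. It also accounts for van
Straten's observation, recorded in \cite{Rod}, that $L$ is the operator found in
\cite{BCKS} for the linear section of $G(2,7)$.

\appendix
\section{Expanding the Operator and the Couplings}

From $D(u^{-1})=\phi/u^2$ and $D^2(u^{-1})=\phi(3+\phi)/u^3$, we get
\[
u^3\bigl((1+2\phi)D^2+\phi D\bigr)u^{-1}
=(1+2\phi)u^2D^2+\phi u(5+3\phi)D+\phi(3+10\phi+\phi^2).
\]
Composing with $S$ and using $D\phi=\phi(D+1)$ gives
\begin{align*}
J={}&(9-33\phi-71\phi^2+57\phi^3-10\phi^4)D^4
-\phi(129+263\phi-153\phi^2+17\phi^3)D^3\\
&-\phi(168+398\phi-116\phi^2+10\phi^3)D^2
-\phi(90+258\phi-18\phi^2+2\phi^3)D\\
&-\phi(18+60\phi+6\phi^2).
\end{align*}
So $u^3$ times (\ref{short}) is
\[
28J-u^4\bigl(3D^4-\phi(D+1)^4\bigr)+14\phi u^3(6D^3+9D^2+5D+1),
\]
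and collecting powers of $D$ gives (\ref{L}).

The Frobenius method for $L$ and $\tilde L$ gives the following series to third
order. Tildes are omitted in the right column.
\[
\begin{array}{c|l|l}
&\text{at }0&\text{at }\infty\\\hline
f_0&1+5\phi+109\phi^2+3317\phi^3&1+17\phi+1549\phi^2+215585\phi^3\\
Dt&1+14\phi+574\phi^2+26222\phi^3&1+70\phi+12446\phi^2+2625910\phi^3\\
\kappa/2m&3+14\phi+910\phi^2+49966\phi^3&1+42\phi+9898\phi^2+2464490\phi^3\\
\phi&q-14q^2+7q^3&q-70q^2+1127q^3\\
\kappa/2m&3+14q+714q^2+24584q^3&1+42q+6958q^2+1126104q^3
\end{array}
\]
The last line gives the expansions in Theorem~\ref{main}.

\raggedright
\begin{thebibliography}{99}

\bibitem{AGIS} M. Abouzaid, S. Ganatra, H. Iritani, N. Sheridan, \emph{The Gamma
and Strominger--Yau--Zaslow conjectures: a tropical approach to periods}, Geom.
Topol. 24 (2020).

\bibitem{BCKS} V. Batyrev, I. Ciocan-Fontanine, B. Kim, D. van Straten,
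\emph{Conifold transitions and mirror symmetry for Calabi--Yau complete
intersections in Grassmannians}, Nuclear Phys. B 514 (1998), 640--666.

\bibitem{BCK} A. Bertram, I. Ciocan-Fontanine, B. Kim, \emph{Two proofs of a
conjecture of Hori and Vafa}, Duke Math. J. 126 (2005); math/0304403.

\bibitem{BLS} A. Bostan, P. Lairez, B. Salvy, \emph{Multiple binomial sums}, J.
Symbolic Comput. 80 (2017); arXiv:1510.07487.

\bibitem{Bro} F. Brown, \emph{Irrationality proofs for zeta values, moduli spaces
and dinner parties}, Mosc. J. Comb. Number Theory 6 (2016).

\bibitem{BE} D. Buchsbaum, D. Eisenbud, \emph{Algebra structures for finite free
resolutions, and some structure theorems for ideals of codimension 3}, Amer. J.
Math. 99 (1977), 447--485.

\bibitem{Del} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie},
in Discrete Groups in Geometry and Analysis, Progr. Math. 67, Birkh\"auser, 1987,
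1--19.

\bibitem{Li} Z. Li, \emph{On the birationality of complete intersections
associated to nef-partitions}, Adv. Math. 299 (2016); arXiv:1310.2310.

\bibitem{MOS} D. McCarthy, R. Osburn, A. Straub, \emph{Sequences, modular forms
and cellular integrals}, Math. Proc. Cambridge Philos. Soc. 168 (2020);
arXiv:1705.05586.

\bibitem{Mor} D. R. Morrison, \emph{Picard--Fuchs equations and mirror maps for
hypersurfaces}, in Essays on Mirror Manifolds, International Press, 1992.

\bibitem{Rod} E. A. R\o dland, \emph{The Pfaffian Calabi--Yau, its mirror, and
their link to the Grassmannian $G(2,7)$}, Compositio Math. 122 (2000), 135--149;
math/9801092. Numbering refers to the arXiv version.

\bibitem{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of
the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem{Tjo} E. N. Tj\o tta, \emph{Quantum cohomology of a Pfaffian Calabi--Yau
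variety: verifying mirror symmetry predictions}, Compositio Math. 126 (2001);
math/9906119.

\end{thebibliography}
\end{document}
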